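# Geodesic flows without conjugate points: the expansive model is a manifold, and continuous Green bundles force hyperbolicity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$ without conjugate points. Its universal cover is $X$, its fundamental group is $\Gamma$, and $\phi_t$ is the geodesic flow on the unit tangent bundles $SM$ and $SX$. A *measure* is a flow-invariant Borel probability measure. MME stands for measure of maximal entropy.

We use the following condition.

> **(V)** $\Gamma$ is Gromov hyperbolic, and distinct geodesic rays in $X$ with a common origin diverge.

This is equivalent to $X$ being a visibility manifold [Ru]. It holds for every surface of genus at least two [Gr]. It also holds whenever $\Gamma$ is hyperbolic and the Green bundles $G^s,G^u$ are continuous [EO].

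For $v\in SX$, let $I(v)$ be the set of unit vectors based on the stable horosphere of $v$ whose geodesics are bi-asymptotic to that of $v$. Under (V), collapsing the projections of these sets gives a quotient map $\chi:SM\to Y$ and a flow $\psi$ on $Y$ with $\chi\circ\phi_t=\psi_t\circ\chi$. Put
$$\mathcal R_0=\{v:I(v)=\{v\}\},\qquad \mathcal R_1=\{v:G^s(v)\cap G^u(v)=0\}.$$
The *entropy gap* is the condition $\sup\{h_\mu(\phi):\mu(\mathcal R_0)=0\}<h_{\rm top}(\phi)$.

### Previous results

- **Gelfert and Ruggiero [GR]** treat surfaces of genus at least two with continuous Green bundles. Their main theorem says that $Y$ is a topological 3-manifold and that $\psi$ is expansive, topologically mixing and has local product structure. They also show that the horospherical leaves are tangent to the Green bundles, that $\mathcal R_1$ is open and dense, and that the MME is unique.
- **Mamani [Ma]** obtains the dynamical properties of $\psi$ for all surfaces of genus at least two. He leaves open whether $Y$ is a manifold.
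- **Mamani and Ruggiero [MR]** obtain those properties in all dimensions under (V), with $Y$ a compact metric space. They prove that $Y$ is a manifold, and that the MME is unique, under two further hypotheses: continuous Green bundles *and* a hyperbolic closed geodesic.
- **Wu [Wu]** proves the Bernoulli property and Margulis asymptotics under the same two hypotheses.
- **Climenhaga, Knieper and War [CKW]** prove uniqueness of the MME for all surfaces of genus at least two. Under (V), uniqueness follows from the entropy gap [MR].
- **Knieper [Kn]** proves uniqueness under (V) for residually finite $\Gamma$ in two cases. In the first, no MME vanishes on $\mathcal R_0$. In the second, $\mathcal R_0$ has interior and the flow is entropy expansive at a large scale.

### New results

The first theorem removes the Green bundle hypothesis from the main theorem of [GR], in every dimension. It also removes both extra hypotheses from the manifold theorem of [MR].

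**Theorem A.** *Assume* (V).

1. *$Y$ is a closed topological manifold, and $\chi$ is a uniform limit of homeomorphisms $SM\to Y$. Hence the geodesic flow is time-preserving semi-conjugate to an expansive, topologically mixing flow with local product structure on $SM$ itself.*
2. *Every measure $\mu$ satisfies $h_\mu(\phi)=h_{\chi_*\mu}(\psi)$ and $\mu(\mathcal R_1\setminus\mathcal R_0)=0$.*
3. *If $\mathcal R_0\cup\mathcal R_1$ has nonempty interior, then the MME is unique and the entropy gap holds.*

Part 3 removes residual finiteness and entropy expansiveness from Knieper's second uniqueness criterion.

The second theorem shows that the closed geodesic hypothesis in [MR] and [Wu] is automatic.

**Theorem B.** *If $\Gamma$ is Gromov hyperbolic and the Green bundles are continuous, then $M$ has a hyperbolic closed geodesic, and $\mathcal R_1$ is open and dense.*

For manifolds without focal points this follows from rank rigidity (Ballmann, Burns–Spatzier, Watkins). To my knowledge it is new for $n\ge3$ even for manifolds with bounded asymptote.

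**Corollary.** *Under the hypotheses of Theorem B:*

1. *Liouville-almost every vector of $\mathcal R_1$ has $2n-2$ nonzero Lyapunov exponents.*
2. *The MME is unique, hyperbolic, fully supported and Bernoulli.*
3. *The number of free homotopy classes containing a closed geodesic of length at most $t$ is asymptotic to $e^{ht}/(ht)$, where $h=h_{\rm top}(\phi)$.*

Parts 2 and 3 of Theorem A rest on a tangency theorem that needs neither (V) nor continuity.

**Theorem C.** *Let $M$ be any closed manifold without conjugate points and $\mu$ any measure. For $\mu$-almost every $v$, the stable and unstable horospherical leaves through $v$ are differentiable at $v$, with tangent spaces $G^s(v)$ and $G^u(v)$.*

I do not prove uniqueness of the MME for $n\ge3$ under (V) alone.

**Sources of ideas.** Section 3 uses the classical Hopf coordinates. Lemma 3 adapts a result of Arnaud [Arn], who also related Green bundles to tangent cones of invariant sets. Section 5 follows the pattern of Ruelle's proof of his entropy inequality. The counting step in Section 7 is a finite version of the Ledrappier–Young principle that neutral directions carry no entropy [LY].

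## 2. Background

Let $\pi:SX\to X$ be the footpoint map and $c_v$ the geodesic of $v$. Fix $o\in X$. We identify vectors of $T_vSX$ orthogonal to the flow with initial data $(J(0),J'(0))$ of perpendicular Jacobi fields. We use the following known facts.

**(F1) Green bundles** [Eb2, Es]. Let $-S_T(v)$ be the Hessian of $d(\cdot,c_v(T))$ at $\pi v$. It is continuous in $v$, and there is a constant $\kappa>0$ with $\|S_T\|\le\kappa$ for $T\ge1$. As $T\to\infty$, $S_T(v)$ increases to a symmetric operator $S(v)$ with $S(v)v=0$. Put
$$U(v)=-S(-v),\qquad Q=U-S.$$
Then $Q\ge0$, and $G^s,G^u$ are the graphs of $S,U$ over $v^\perp$. Along each geodesic, $S$ and $U$ solve the Riccati equation $Z'+Z^2+R=0$. The *stable* Jacobi fields are the perpendicular solutions of $J'=SJ$. The integer
$$\operatorname{rk}(v):=\operatorname{rank}Q(v)=n-1-\dim\big(G^s(v)\cap G^u(v)\big)$$
is invariant under the flow and under $\Gamma$.

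**(F2) Busemann functions** [Es, Kn]. The function $b_v=\lim_{t\to\infty}(d(\cdot,c_v(t))-t)$ is $C^1$. Its gradient is a $\kappa$-Lipschitz unit field with $\nabla b_v(\pi v)=-v$. The horospherical leaves are
$$\mathcal F^s(v)=\{-\nabla b_v(x):b_v(x)=0\},\qquad \mathcal F^u(v)=-\mathcal F^s(-v).$$
The barrier function
$$B_v=b_v+b_{-v}$$
is nonnegative, vanishes on $c_v$, and satisfies $B_{\phi_tv}=B_v$.

**(F3) Lyapunov exponents.** For any measure, let $E^s\oplus E^c\oplus E^u$ be the Oseledets splitting into negative, zero and positive exponents. Almost everywhere [FM],
$$E^s\subset G^s\subset E^s\oplus E^c,\qquad E^u\subset G^u\subset E^u\oplus E^c.$$
Almost every $v$ has a $C^1$ local Pesin stable manifold tangent to $E^s(v)$ [BP]. After lifting to $SX$, its points $w$ satisfy $d(c_v(t),c_w(t))\to0$ as $t\to\infty$.

**(F4) The boundary** [Eb1; Kn, §2]. Assume (V), and let $v^\pm\in\partial X$ be the endpoints of $c_v$ in the Gromov boundary. The map $v\mapsto(\pi v,v^+)$ is a homeomorphism $SX\to X\times\partial X$. In particular, $\partial X\cong S^{n-1}$.

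The vector $-\nabla b_v(x)$ points to $v^+$. Thus $b_v(x)$ and its gradient are jointly continuous in $(v,x)$, and $b_v$ depends only on $v^+$ up to an additive constant. We write $\beta_\xi$ for the Busemann function of $\xi$ with $\beta_\xi(o)=0$.

Every pair in $\partial^2X=\{(\eta,\xi):\eta\ne\xi\}$ is joined by a geodesic. All geodesics with endpoints in a given compact subset of $\partial^2X$ meet a fixed ball about $o$. The flow on $SM$ is topologically transitive.

**(F5) The quotient flow.** Under (V), $\psi$ is expansive, topologically mixing and has local product structure [MR, Theorem 1.1]. By Bowen–Franco theory ([Fr], applied as in [MR, §§5–6]), it has a unique MME $\nu$, which is ergodic and fully supported.

For $w\in\mathcal F^u(v)$ we write
$$d_t=d(c_v(t),c_w(t)),\qquad B_t=B_v(c_w(t)).$$

**Lemma 1.** *Assume* (V).

(a) *The following are equivalent: $B_v(x)=0$; $\nabla B_v(x)=0$; $x$ lies on a geodesic from $v^-$ to $v^+$. In particular, $I(v)=\mathcal F^s(v)\cap\mathcal F^u(v)$.*

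(b) *If $w\in\mathcal F^u(v)$, then $d_{t+u}\le e^{\kappa|u|}d_t$ and*
$$\frac{d}{dt}B_t=\tfrac12|\nabla B_v(c_w(t))|^2,\qquad \lim_{t\to-\infty}B_t=0.$$

*Proof.* (a) A zero of $B_v$ is a minimum, hence a critical point. At a critical point the directions to $v^+$ and $v^-$ are opposite, so the point lies on a geodesic $c_w$ with $w^\pm=v^\pm$. For any such $w$, the difference $B_v-B_w$ is constant. Both functions have minimum zero, so they are equal and $B_v$ vanishes on $c_w$.

(b) Both geodesics are integral curves of the $\kappa$-Lipschitz field $\nabla b_{-v}$. This gives the first inequality, and also
$$\frac d{dt}B_t=1+\langle\nabla b_v,\nabla b_{-v}\rangle=\tfrac12|\nabla B_v|^2.$$
Since $B_t\ge0$, there are times $t_k\to-\infty$ with $\nabla B_v(c_w(t_k))\to0$. The distance $d_t$ is bounded for $t\le0$. After translating by $\Gamma$ and passing to a subsequence, $(\phi_{t_k}v,c_w(t_k))$ converges to a pair $(v',x')$ with $\nabla B_{v'}(x')=0$. By (a), $B_{t_k}\to0$, and monotonicity finishes the proof. ∎

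## 3. The quotient is a manifold

We prove Theorem A(1). Define
$$\tilde\chi:SX\to\partial^2X\times\mathbb R,\qquad \tilde\chi(v)=\big(v^-,v^+,-\beta_{v^+}(\pi v)\big).$$
By (F4), this map is continuous and surjective, and its fibres are the sets $I(v)$. It carries $\phi_t$ to translation by $t$ in the last coordinate.

It is also proper. If $(v^-,v^+)$ lies in a compact set, then $d(c_v(t),o)\le R$ for some $t$ and a uniform $R$. Since $\beta_{v^+}(c_v(t))=\beta_{v^+}(\pi v)-t$, we get $|t|\le R+|\beta_{v^+}(\pi v)|$.

The map $\tilde\chi$ is equivariant for the continuous action
$$\gamma(\eta,\xi,s)=\big(\gamma\eta,\gamma\xi,s+\beta_\xi(\gamma^{-1}o)\big).$$
Because $\tilde\chi$ is proper and onto, this action is properly discontinuous and cocompact. It is free because $\Gamma$ is torsion-free, $M$ being aspherical.

The space $\partial^2X\times\mathbb R$ is open in $S^{n-1}\times S^{n-1}\times\mathbb R$, so its quotient by $\Gamma$ is a closed $(2n-1)$-manifold. The induced map from $SM$ onto this manifold is a continuous surjection of compact Hausdorff spaces, and it has the same fibres as $\chi$. Therefore
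$$Y\cong(\partial^2X\times\mathbb R)/\Gamma .$$
Freeness also shows that each $I(v)$ projects homeomorphically onto a fibre of $\chi$.

**Lemma 2.** *The compact set $I(v)$ is cell-like, that is, null-homotopic in each of its neighbourhoods. In particular, it is connected.*

*Proof.* By properness and cocompactness, all the sets $\pi I(w)$ have diameter at most some $R>0$. Let $D_t$ be the closed $R$-ball about $c_v(t)$. It is contractible because the exponential map is a diffeomorphism. Define a continuous map
$$P:X\to\mathcal F^u(v),\qquad P(x)=\phi_{-b_{-v}(x)}\big(\nabla b_{-v}(x)\big).$$
For $w\in I(v)$ we have $c_w(t)\in D_t$ and $P(c_w(t))=w$. So $I(v)$ is null-homotopic in $P(D_t)$.

It remains to show that $P(D_t)$ lies in any given neighbourhood of $I(v)$ for large $t$. Let $t_k\to\infty$ and $w_k\in P(D_{t_k})$. Then $w_k^-=v^-$ and $d(c_{w_k}(t_k),c_v(t_k))\le2R$. By Gromov hyperbolicity, $d(c_{w_k}(t),c_v(t))$ is bounded uniformly in $k$ and $t\le t_k$. Hence $(w_k)$ is bounded. Each of its limit points lies in $\mathcal F^u(v)$ and is bi-asymptotic to $v$, so it lies in $I(v)$. ∎

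The cell-like approximation theorem says that a surjection with cell-like fibres between closed topological manifolds of the same dimension $N\ge5$ is a uniform limit of homeomorphisms [Si]. The same holds for $N=3$ when the domain is irreducible [Mc, Ar].

Here $N=2n-1$. If $n=2$, then $SM$ is covered by $\mathbb R^3$ and so is irreducible. Thus $\chi$ is a uniform limit of homeomorphisms. Transporting $\psi$ to $SM$ by one of them and using (F5) proves Theorem A(1). ∎

## 4. Tangency almost everywhere

This section does not assume (V). Fix a measure $\mu$.

**Lemma 3.** *For almost every $v$,*
$$d\pi(E^s(v))+\ker Q(v)=T_{\pi v}X,\qquad \dim E^s(v)=\dim E^u(v)=\operatorname{rk}(v).$$

*Proof.* Let $\lambda(v)$ be the least positive eigenvalue of $Q(v)$, with $\lambda(v)=1$ if $Q(v)=0$. For a stable Jacobi field $J$ put $q=\langle QJ,J\rangle$. The Riccati equation gives $Q'=S^2-U^2$, and hence
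$$q'=-|QJ|^2\le-\lambda q.$$
The backward Birkhoff averages of $\lambda$ have a positive limit almost everywhere. So if $q(0)>0$, then $|J(t)|$ grows exponentially as $t\to-\infty$.

It follows that $G^s\cap E^c\subset G^s\cap G^u$, and the reverse inclusion holds by (F3). By (F3) again,
$$G^s=E^s\oplus(G^s\cap G^u).$$
Applying $d\pi$ and recalling that $v\in\ker Q(v)$ gives the assertions about $E^s$. The argument for $E^u$ is symmetric. ∎

**Proof of Theorem C.** For any $v$, use normal coordinates at $p=\pi v$ and set
$$F_v(x)=-b_v(\exp_px)-\langle v,x\rangle-\tfrac12\langle S(v)x,x\rangle .$$
This function is $C^{1,1}$ near $0$, with $F_v(0)=0$ and $\nabla F_v(0)=0$.

*Step 1: for each $\varepsilon>0$, the function $F_v+\varepsilon|x|^2$ is convex near $0$.*

Choose $T\ge1$ with $\|S_T(v)-S(v)\|<\varepsilon$. Let $u_t(x)$ be the unit vector at $\exp_px$ pointing to $c_v(t)$. For large $t$, this field is $\kappa$-Lipschitz near $p$, and $u_t(0)=v$. By monotonicity in (F1), the Hessian of $d(\cdot,c_v(t))$ at $\exp_px$ is at most $-S_T(u_t(x))$.

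Now $S_T$ is continuous and the Christoffel symbols vanish at $0$. So the coordinate Hessian of $d(\cdot,c_v(t))$ is at most $-S(v)+2\varepsilon$ on a ball that does not depend on $t$. Letting $t\to\infty$ proves Step 1.

*Step 2: blow-ups.*

The functions $s^{-2}F_v(sx)$, as $s\downarrow0$, are precompact in $C^1_{\rm loc}$. Let $f$ be any limit. By Step 1, $f$ is convex. Since $f(0)=0$ and $\nabla f(0)=0$, it is nonnegative. The same holds for the blow-ups of $F_{-v}$. Moreover,
$$F_v(x)+F_{-v}(x)=\tfrac12\langle Q(v)x,x\rangle-B_v(\exp_px)\le\tfrac12\langle Q(v)x,x\rangle .$$
Therefore $f$ vanishes on $\ker Q(v)$.

*Step 3: the stable directions.*

Now let $v$ satisfy (F3) and Lemma 3. Given $(e,S(v)e)\in E^s(v)$, take a $C^1$ curve $w(s)$ through $v$ in the Pesin stable manifold with this initial velocity. Since $d(c_{w(s)}(t),c_v(t))\to0$, we have $b_{w(s)}=b_v$. Thus
$$w(s)=-\nabla b_v(\pi w(s)).$$
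In our coordinates, $\pi w(s)=se+o(s)$ and $w(s)=v+sS(v)e+o(s)$. As $\nabla F_v$ is Lipschitz, this gives $\nabla F_v(se)=o(s)$. So $\nabla f(e)=0$, and $f(e)=0$ by convexity.

The zero set of $f$ is convex and contains both $\ker Q(v)$ and $d\pi(E^s(v))$. By Lemma 3, $f\equiv0$. Since every blow-up vanishes, $\nabla F_v(x)=o(|x|)$.

Thus $-\nabla b_v$ is differentiable at $p$ with covariant derivative $S(v)$. Restricting it to the $C^1$ hypersurface $b_v^{-1}(0)$ proves the claim for $\mathcal F^s(v)$. For $\mathcal F^u(v)$, apply this to the image of $\mu$ under $v\mapsto-v$. ∎

## 5. Entropy

**Proof of Theorem A(2).** By Theorem C and Lemma 1(a), for almost every $v$ the tangent cone of $I(v)$ at $v$ lies in $G^s(v)\cap G^u(v)$. If also $v\in\mathcal R_1$, then $v$ is isolated in the connected set $I(v)$, so $v\in\mathcal R_0$. This proves $\mu(\mathcal R_1\setminus\mathcal R_0)=0$.

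Fix $T\in\mathbb N$ and put $\ell_T(v)=\|D\phi_T|_{G^s(v)}\|$. The statement about tangent cones gives, for almost every $v$ and the Sasaki distance,
$$\limsup_{I(v)\ni w\to v}\frac{d(\phi_Tw,\phi_Tv)}{d(w,v)}\le\ell_T(v).\tag{1}$$

For small $r>0$, let $\mathcal P_r$ be a Voronoi partition of $SM$ associated with a maximal $r$-separated set. Each atom has diameter at most $2r$ and contains a ball of radius $r/2$. Comparing volumes, a ball of radius $Ar$ meets at most $C(1+A)^{2n-1}$ atoms, where $C$ depends only on $SM$.

Let $\mathcal A$ be the pullback under $\chi$ of the Borel $\sigma$-algebra of $Y$. The standard properties of relative entropy [Do] give
$$T\big(h_\mu(\phi)-h_{\chi_*\mu}(\psi)\big)=h_\mu(\phi_T\mid\mathcal A)\le\liminf_{r\to0}H_\mu\big(\phi_T^{-1}\mathcal P_r\mid\mathcal P_r\vee\mathcal A\big).$$

The last conditional entropy is the integral over $v$ of the entropy of $\phi_T^{-1}\mathcal P_r$ for the conditional measure on $\mathcal P_r(v)\cap\chi^{-1}(\chi v)$. The image of this set under $\phi_T$ always lies in a ball of radius $2r\operatorname{Lip}(\phi_T)$, so the integrand is bounded independently of $r$. By (1), for almost every $v$ the image lies in a ball of radius $2r(\ell_T(v)+1)$ once $r$ is small. The reverse Fatou lemma yields
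$$0\le h_\mu(\phi)-h_{\chi_*\mu}(\psi)\le\frac{\log C}{T}+(2n-1)\int\frac{\log(3+2\ell_T)}{T}\,d\mu .$$
The integrand here is uniformly bounded, and by (F3) it tends to zero almost everywhere as $T\to\infty$. So the two entropies are equal. ∎

**Proof of Theorem A(3).** Let $\mathcal U$ be any nonempty open invariant subset of $\mathcal R_0\cup\mathcal R_1$, for example its interior. By part 2, $\mathcal U\setminus\mathcal R_0$ is null for every measure. Taking Liouville measure shows that $\mathcal U$ meets $\mathcal R_0$. Hence $Z=\chi(SM\setminus\mathcal U)$ is a proper compact invariant subset of $Y$. By (F5), $\nu(Z)=0$.

By part 2, the MMEs of $\phi$ are exactly the invariant lifts of $\nu$, and such lifts exist by compactness. Each lift is carried by $\mathcal U$, hence by $\mathcal R_0$. Since $\chi$ is injective on the Borel set $\mathcal R_0$, there is only one lift.

If $\mu(\mathcal R_0)=0$, then $\mu(\mathcal U)=0$, so $h_\mu(\phi)\le h_{\rm top}(\psi|_Z)$. The expansive flow $\psi|_Z$ has an MME, and this measure is not $\nu$. Therefore $h_{\rm top}(\psi|_Z)<h_{\rm top}(\psi)=h_{\rm top}(\phi)$. ∎

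## 6. A separation estimate

In Sections 6 and 7, $\Gamma$ is hyperbolic and the Green bundles are continuous. So (V) holds and $S,U,Q$ are continuous. By [Es], each $b_v$ is $C^2$, with
$$\operatorname{Hess}b_v(x)=-S(-\nabla b_v(x)).$$

Define
$$\Theta(t)=\sup\big\{|J(s)|/|J(0)|:\ J\ne0\text{ a stable Jacobi field},\ 0\le s\le t\big\}.$$
The uniform growth rate of a continuous linear cocycle over a compact system is the supremum of its top Lyapunov exponents over all measures [Sc]. Applied to $G^s$, together with (F3), this gives
$$\Theta(t)=e^{o(t)}.\tag{2}$$

Let $\sigma_t$ be the flow of $-\nabla b_v$ on $X$. Its derivative acts isometrically along the flow lines and by stable Jacobi fields in the perpendicular directions. So $\sigma_t$ is $\Theta(t)$-Lipschitz for $t\ge0$.

Let $w\in\mathcal F^u(v)$ and put $y_t=\sqrt{B_t}$. This function is nondecreasing by Lemma 1. The curve $u\mapsto\sigma_{\tau-u}(c_w(s+u))$, $0\le u\le\tau$, joins $\sigma_\tau(c_w(s))$ to $c_w(s+\tau)$, and its velocity is $D\sigma_{\tau-u}(\nabla B_v)$. Since $B_v\ge0$ and $\|\operatorname{Hess}B_v\|\le2\kappa$, we have $|\nabla B_v|^2\le4\kappa B_v$. Hence
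$$d_{s+\tau}\le\Theta(\tau)d_s+2\sqrt\kappa\int_0^\tau\Theta(\tau-u)\,y_{s+u}\,du .\tag{3}$$

Say that $v$ *has gap* $a>0$ if $Q(v)$ has no eigenvalue in $(0,a)$. In that case $|Q(v)x|^2\ge a\langle Q(v)x,x\rangle$. Taylor's formula and compactness of $SM$ give, uniformly in $v$,
$$B_v(\exp x)=\tfrac12\langle Q(v)x,x\rangle+o(|x|^2),\qquad |\nabla B_v(\exp x)|=|Q(v)x|+o(|x|).\tag{4}$$
So whenever $\phi_tv$ has gap $a$, Lemma 1 gives
$$\frac d{dt}B_t\ge aB_t-o(d_t^2)\qquad\text{uniformly as }d_t\to0.\tag{5}$$

The next lemma says that geodesics which start exponentially close can separate only by making the barrier function grow. It is essential that $r$ and $K$ do not depend on the rate $\varepsilon$.

**Lemma 4.** *For each $a>0$ there are $r,K>0$ with the following property. For all $\varepsilon,\rho>0$ there is $\delta>0$ such that*
$$\min\{r,d_t\}\le K\sqrt{B_t}+\rho$$
*whenever $t\in\mathbb R$, $w\in\mathcal F^u(v)$, $d_0\le\delta e^{-\varepsilon|t|}$, and $\phi_sv$ has gap $a$ for all $s\le t$.*

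*Proof.* If $t\le0$, the Lipschitz bound for the flow of $-\nabla b_{-v}$ gives $d_t\le\Theta(|t|)d_0$. By (2), this is at most $\rho$ when $\delta$ is small. So assume $t>0$.

Fix $\tau>0$ and suppose $s+\tau\le t$. Integrating (5) and using $d_{s+u}\le e^{\kappa\tau}d_s$ gives
$$y_{s+u}\le e^{-a(\tau-u)/2}y_{s+\tau}+o(d_s)\qquad(0\le u\le\tau),$$
with an error that is uniform for fixed $a$ and $\tau$. Put
$$K_0=2\sqrt\kappa\int_0^\infty\Theta(u)e^{-au/2}\,du,$$
which is finite by (2). Using (3), we find $r(\tau)>0$ such that $d_s\le r(\tau)$ implies
$$e^{a\tau/2}y_s\le y_{s+\tau}+d_s,\qquad d_{s+\tau}\le2\Theta(\tau)d_s+K_0y_{s+\tau}.\tag{6}$$

Choose $\tau_0$ with $e^{a\tau_0/2}\ge2K_0+4\Theta(\tau_0)$, and set
$$r=r(\tau_0),\qquad K=2K_0e^{\kappa\tau_0}.$$
Call a time $s$ *good* if $d_s\le2K_0y_s$.

*Case 1: some time in $[0,t]$ is good.* Suppose $s$ is good, $d_s\le r$ and $s+\tau_0\le t$. The first inequality in (6) gives $y_{s+\tau_0}\ge4\Theta(\tau_0)y_s$. The second then shows that $s+\tau_0$ is good.

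Iterating, we reach a good time $s\le t$ with $d_s>r$ or $s>t-\tau_0$. In the first case, $r<2K_0y_s\le Ky_t$. In the second, $d_t\le e^{\kappa\tau_0}d_s\le Ky_t$.

*Case 2: no time in $[0,t]$ is good.* Choose $\tau$ with $4\Theta(\tau)\le e^{\varepsilon\tau}$, and require $\delta\le\min\{r(\tau),\rho e^{-\kappa\tau}\}$.

For $0\le s\le t-\tau$ we have $K_0y_{s+\tau}<d_{s+\tau}/2$. So if $d_s\le r(\tau)$, then (6) gives
$$d_{s+\tau}\le4\Theta(\tau)d_s\le e^{\varepsilon\tau}d_s.$$
By induction, $d_{i\tau}\le e^{\varepsilon i\tau}d_0\le\delta$ whenever $0\le i\tau\le t$. Hence $d_t\le e^{\kappa\tau}\delta\le\rho$. ∎

## 7. Proof of Theorem B

The plan is to construct a continuous section of the endpoint map over a ball in $\partial X$, along which the barrier function grows quadratically. Invariance of domain then forces $Q$ to have full rank.

We use three standard facts about the non-elementary hyperbolic group $\Gamma$ [Gro, §8].

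- Every orbit in $\partial X$ is dense.
- The pairs $(\gamma^-,\gamma^+)$ of repelling and attracting fixed points of nontrivial elements are dense in $\partial^2X$.
- As $l\to\infty$, $\gamma^{\pm l}\to\gamma^\pm$ uniformly on compact subsets of $\partial X\setminus\{\gamma^\mp\}$.

### 7.1. A region of constant rank

Define
$$j=\max_{(\eta,\xi)\in\partial^2X}\ \min\{\operatorname{rk}(v):(v^-,v^+)=(\eta,\xi)\},\qquad \Lambda=\{v\in SX:\operatorname{rk}(v)\le j\}.$$
We shall prove that $j=n-1$.

Since $Q$ is continuous, $\Lambda$ is closed. It is invariant under the flow and under $\Gamma$. By the definition of $j$, every pair in $\partial^2X$ is joined by a geodesic tangent to $\Lambda$.

Let $\mathcal O\subset\partial^2X$ be the nonempty set of pairs all of whose connecting geodesics have rank at least $j$. It is open, because $\{\operatorname{rk}<j\}$ is closed and flow-invariant and $\tilde\chi$ is proper. Choose $\gamma\in\Gamma$ with $(\gamma^-,\gamma^+)\in\mathcal O$. Choose disjoint closed topological balls $A^\pm\subset\partial X$, containing $\gamma^\pm$ in their interiors, with $A^-\times A^+\subset\mathcal O$.

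Call $h\in\Gamma$ a *marker* for $v$ if $(h^{-1}v^-,h^{-1}v^+)\in A^-\times A^+$. There is $R_0$ such that $c_v$ passes within $R_0$ of $ho$ for each of its markers $h$. Moreover:

> **(M)** For every $R$ there is $a>0$ such that any $v\in\Lambda$ having a marker $h$ with $d(\pi v,ho)\le R$ has gap $a$.

Indeed, the vectors $h^{-1}v$ in question form a compact set on which the continuous operator $Q$ has constant rank $j$.

Put
$$\Sigma_0=\{v\in\Lambda:\ v^-=\gamma^-,\ v^+\in A^+,\ \beta_{\gamma^-}(\pi v)=0\}.$$
This is a compact subset of a single unstable leaf, and $v\mapsto v^+$ maps it onto $A^+$.

For all sufficiently large $l$, the element $\gamma^{-l}$ is a marker for every $v\in\Sigma_0$. The rays $c_v((-\infty,0])$, $v\in\Sigma_0$, stay uniformly close to the corresponding points $\gamma^{-l}o$. By (M), there is $a_1>0$ such that
$$\phi_tv\text{ has gap }a_1\quad\text{for all }v\in\Sigma_0,\ t\le0.\tag{7}$$
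Let $r_1,K_1$ be the constants of Lemma 4 for $a_1$.

**Proposition 5.** *For any $\xi_1,\dots,\xi_k\in A^+\cap\Gamma\gamma^+$ there are $v_1,\dots,v_k\in\Sigma_0$ with $v_i^+=\xi_i$ such that every ordered pair $v,w$ among them satisfies*
$$\min\{r_1,d(\pi v,\pi w)\}\le K_1\sqrt{B_v(\pi w)}.\tag{8}$$

Note that $r_1$ and $K_1$ do not depend on $k$ or on the points $\xi_i$.

### 7.2. Proof of Proposition 5

We may assume $k\ge2$. Write $\xi_i=\alpha_i\gamma^+$ with $\alpha_i\in\Gamma$.

**Step 1: many geodesics with a common gap.** Since $\alpha_i\gamma^+\ne\gamma^-$, there are compact neighbourhoods $W^\pm\subset A^\pm$ of $\gamma^\pm$ such that
$$C^+=W^+\cup\bigcup_i\alpha_iW^+\ \text{ misses }\gamma^-,\qquad C^-=W^-\cup\bigcup_i\alpha_i^{-1}W^-\ \text{ misses }\gamma^+.$$
Choose $l_0\ge1$ with $\gamma^{\pm l}C^\pm\subset W^\pm$ for all $l\ge l_0$.

Fix an integer $L\ge2l_0$. For a word $\omega\in\{1,\dots,k\}^m$, $m\ge1$, put
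$$p_l=(\gamma^L\alpha_{\omega_1})\cdots(\gamma^L\alpha_{\omega_l})\quad(0\le l\le m),\qquad \xi_\omega=p_m\gamma^+ .$$
Upward and downward induction on $l$, respectively, give
$$p_l^{-1}\gamma^-\in C^-,\qquad p_l^{-1}\xi_\omega\in\gamma^LC^+.\tag{9}$$
In particular $\xi_\omega\in A^+$. Choose $w_\omega\in\Sigma_0$ with $w_\omega^+=\xi_\omega$.

By (9), $p_l\gamma^q$ is a marker for $w_\omega$ whenever $l_0\le q\le L-l_0$. For $l=0$ the lower bound on $q$ is unnecessary, and for $l=m$ the upper bound is unnecessary.

Listed in order, these markers form a bi-infinite sequence whose orbit points run from $\gamma^-$ to $\xi_\omega$. Consecutive markers differ by right multiplication by $\gamma$ or by some $\gamma^{l_0}\alpha_i\gamma^{l_0}$. The geodesic of $w_\omega$ passes within $R_0$ of all these orbit points. So every point of the geodesic lies within distance $R$ of one of them, where $R$ does not depend on $L$, $m$ or $\omega$.

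By (M), all the vectors $\phi_tw_\omega$, $t\in\mathbb R$, have a common gap $a$ that is **independent of $L$, $m$ and $\omega$**. Let $r,K$ be the constants of Lemma 4 for this $a$.

**Step 2: counting.** Choose $\theta>0$ with $ke^{-n\theta}>k-1$. The compact set $\pi\Sigma_0$ is covered by at most $Ce^{n\theta m}$ sets of diameter at most $e^{-\theta m}$, with $C$ independent of $m$. So for large $m$, one of these sets contains $\pi w_\omega$ for more than $(k-1)^m$ words $\omega$.

Some prefix, of length $l<m$, is then followed by all $k$ letters among these words. Otherwise there would be at most $(k-1)^m$ of them. For each $i$, choose one of these words with that prefix and with next letter $i$, and call its vector $w_i$. Then
$$d(\pi w_i,\pi w_{i'})\le e^{-\theta m}\quad\text{for all }i,i'.$$

Let $p_l$ be the group element of the common prefix, and set
$$h=p_l\gamma^L,\qquad t=\beta_{\gamma^-}(ho),\qquad u_i=h^{-1}\phi_tw_i\in\Lambda .$$
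We have $|t|\le d(o,ho)\le C_Lm$, where $C_L=L\,d(o,\gamma o)+\max_id(o,\alpha_io)$. The vectors $u_i$ lie on one unstable leaf. By (9) and the choice of $t$,
$$u_i^-\in\gamma^{-L}C^-,\qquad u_i^+\in\alpha_i\gamma^LC^+,\qquad \beta_{u_i^-}(\pi u_i)=0.\tag{10}$$

Take $\delta$ from Lemma 4 with $\varepsilon=\theta/(2C_L)$ and $\rho=1/L$. Choose $m$, depending on $L$, so large that
$$e^{-\theta m}\le\delta e^{-\varepsilon(C_Lm+L)}.$$
Apply the lemma to the pairs $(w_i,w_{i'})$ at the times $t+s$ with $|s|\le L$. It shows that every pair $(u_i,u_{i'})$ satisfies
$$\min\{r,d_s\}\le K\sqrt{B_s}+1/L\qquad(|s|\le L).\tag{11}$$

**Step 3: passing to the limit.** Let $L\to\infty$. By (10), the endpoints of $u_i$ tend to $(\gamma^-,\xi_i)$ and the vectors $u_i$ stay bounded. Along a subsequence, each $u_i$ converges to a vector $v_i\in\Sigma_0$ with $v_i^+=\xi_i$. Since $r$ and $K$ do not depend on $L$, (11) shows that every pair $(v_i,v_{i'})$ satisfies
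$$\min\{r,d_s\}\le K\sqrt{B_s}\qquad\text{for all }s\in\mathbb R.\tag{12}$$

**Step 4: making the constants independent of $k$.** By Lemma 1, $B_s\to0$ as $s\to-\infty$. So (12) gives $d_s^2\le K^2B_s$ for all sufficiently negative $s$, and $d_s\to0$. By (5) and (7),
$$\frac d{ds}B_s\ge\frac{a_1}{2}B_s$$
for all sufficiently negative $s$. Hence $d_{-T}=O(e^{-a_1T/4})$ as $T\to\infty$.

Now apply Lemma 4 to the pair $(\phi_{-T}v_i,\phi_{-T}v_{i'})$ at time $T$, with gap $a_1$, rate $\varepsilon=a_1/8$ and any $\rho>0$. By (7) and the decay just proved, its hypotheses hold for large $T$. This gives (8) up to an additive error $\rho$. Let $\rho\to0$. ∎

### 7.3. Conclusion

Choose a sequence $(\xi_i)$ in $A^+\cap\Gamma\gamma^+$ that is dense in $A^+$. Apply Proposition 5 to its initial segments. By compactness of $\Sigma_0$ and a diagonal argument, there are vectors $v_i\in\Sigma_0$, $i\in\mathbb N$, with $v_i^+=\xi_i$ that satisfy (8) pairwise. Let $\Sigma\subset\Sigma_0$ be their closure. Then (8) holds for all $v,w\in\Sigma$, and $v\mapsto v^+$ maps $\Sigma$ onto $A^+$.

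This map is injective. If $v^+=w^+$, then $B_v(\pi w)=0$ by Lemma 1(a). So $\pi v=\pi w$ by (8), and $v=w$. Thus $\Sigma$ is homeomorphic to the $(n-1)$-ball $A^+$.

The map $\pi$ embeds $\Sigma$ in the horosphere $H=\beta_{\gamma^-}^{-1}(0)$, which is an $(n-1)$-manifold. By invariance of domain, $\pi\Sigma$ contains a neighbourhood in $H$ of some point $\pi v$ with $v\in\Sigma$. By (8),
$$B_v(x)\ge K_1^{-2}\,d(x,\pi v)^2\qquad\text{for all }x\in H\text{ near }\pi v .$$
Since $T_{\pi v}H=v^\perp$, (4) shows that $Q(v)$ is positive definite on $v^\perp$. So $\operatorname{rk}(v)=n-1$. As $v\in\Lambda$, we conclude that $j=n-1$.

The element $\gamma$ has an axis, which is a lift of a closed geodesic and joins $\gamma^-$ to $\gamma^+$. This pair lies in $\mathcal O$, so the axis has rank $n-1$. By Lemma 3, applied to the periodic measure, the closed geodesic is hyperbolic.

Finally, $\mathcal R_1=\{\operatorname{rk}=n-1\}$ is open, invariant and nonempty. It is dense by topological transitivity. This proves Theorem B. ∎

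**Proof of the Corollary.** Part 1 follows from Lemma 3.

The proof of Theorem A(3), with $\mathcal U=\mathcal R_1$, shows that the MME is unique and carried by $\mathcal R_1$. It is hyperbolic by Lemma 3.

Wu [Wu, §2] proves full support, the Bernoulli property and the formula in part 3 for closed visibility manifolds without conjugate points that have continuous Green bundles and a hyperbolic closed geodesic. Theorem B supplies the last hypothesis. ∎
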